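\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Zd}{{\mathbb{Z}^d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\cn}{\boldsymbol{c}_n}

\begin{document}

\title{Regular variation and extremes of GARCH fields}
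\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the GARCH field on $\Zd$, $d\ge2$, whose conditional variance at a site is an affine function of the squared observations and conditional variances at finitely many preceding sites. We prove Kesten's theorem for this field: the volatility has an exact Pareto tail, with index given by the zero of a moment Lyapunov function, and the field is jointly regularly varying. This holds in every dimension and for every value of the index. Unlike in dimension one, no non-lattice condition is required. For Gaussian noise, all parameters with negative Lyapunov exponent are covered. The result is deduced from a general tail theorem for stochastic recurrence equations driven by infinite random band matrices.

We then show that extremal dependence decays exponentially with the distance and that the point process of extremes converges to a Poisson cluster process. The convergence persists, conditionally on $Y$, when the field is multiplied by an independent stationary field $Y$. This yields the extremal functional of stochastic volatility fields with a GARCH factor in any dimension.
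\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The subject of this paper is the tail behavior and the extremes of the GARCH field
\begin{equation}\label{eq:garch}
 \sigma_v^2=\omega+\sum_{u\in S}\bigl(\varphi_u\xi_{v-u}^2+\psi_u\bigr)\sigma_{v-u}^2,\qquad v\in\Zd,
\end{equation}
with observations $\sigma_v\xi_v$. Here $(\xi_v)$ is i.i.d., $\omega>0$, $\varphi_u,\psi_u\ge0$, and $S$ is a finite set of lags in an open half-space. For $d=1$ this is the GARCH$(p,q)$ process. Models of this type with $d\ge2$ are used in image analysis and in spatial and spatio-temporal statistics; see \cite{NC,OSG,HK} and the review \cite{Otto}.

A central property of the one-dimensional model is that light-tailed noise produces heavy tails and clustered extremes \cite{dHRRV,MS,BDM}. All of this theory rests on the theorem of Kesten \cite{Kesten} for the recursion $V_t=A_tV_{t-1}+B_t$ with finite random matrices; see also \cite{Goldie,GLP,BDMbook}.

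For random fields there is a general description of the extremes once regular variation and suitable weak dependence are known \cite{WS,BP,PW}. Stehr and R{\o}nn-Nielsen \cite{SR}, extending \cite{MR}, treat products $Y_vZ_v$ of such a field $Z$ and an independent stationary field $Y$, and describe the maximum given $Y$ by an \emph{extremal functional}. They have two examples of $Z$. One is a moving average in any dimension, where the heavy tails are supplied by the noise. The other is the GARCH volatility, where they are created by the dynamics, and it is restricted to $d=1$. This restriction reflects the lack of a Kesten theorem for fields. The alignment field of \cite{BP}, for instance, solves a scalar recursion along each diagonal, and a GARCH model on finitely many locations is a multivariate time series. On the infinite lattice, the results we know of concern existence, moments, weak dependence and estimation \cite{DT,HK}, and do not give the tail of $\sigma_0$.

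The difficulty is that the matrices $A_t$ associated with \eqref{eq:garch} are infinite. Indeed, $\sigma_0^2$ is a sum of partition functions of a directed polymer in a random environment \cite{Comets}. The finite-dimensional proofs use the compactness of the space of directions, whereas the mass of a polymer can spread out or split into distant pieces. The closest result we know in that setting is due to Junk and Lacoin \cite{JL}. It concerns a different variable, the limit of the normalized partition function in weak disorder, and determines its tail up to constant factors.

Our first result, Theorem~\ref{thm:garch}, is Kesten's theorem for \eqref{eq:garch}. If $\alpha>0$ is the zero of the moment Lyapunov function of the model, then
\[
 \PP(\sigma_0>x)\sim c_*x^{-2\alpha},\qquad 0<c_*<\infty,
\]
the fields $(\sigma_v)$ and $(\sigma_v\xi_v)$ are regularly varying, and their extremograms decay exponentially. There is no restriction on $d\ge2$ or on $\alpha$, and the noise need not have a density. Kesten's non-lattice condition turns out to hold automatically, because a change of the noise far from a cluster alters the size of the cluster by an arbitrarily small, non-zero amount. The theorem follows from Theorem~\ref{thm:band}, which treats general recursions with stationary band matrices.

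Our second result, Theorem~\ref{thm:pp}, is the convergence of the point process of extremes of $(Y_vZ_v)$ given $Y$, where $Z_v=\sigma_v$ or $Z_v=\sigma_v\xi_v$. It identifies the extremal functional of \cite{SR} for these fields. For $Y\equiv1$ it shows that the GARCH field has an extremal index strictly between $0$ and $1$.

The main new step in the proof is a confinement estimate, Lemma~\ref{lem:drift}. Two distant pieces of mass evolve independently. If each is raised to the power $\alpha/2$, their product is homogeneous of order $\alpha$, but its mean decays exponentially, since moments of order below $\alpha$ do. Hence the configurations that carry the $\alpha$th moment are exponentially localized, and compactness is restored up to translations. We combine this with an estimate at first passage times and a Liouville theorem, and no renewal theorem or spectral gap for a transfer operator is needed. The use of a homogeneous harmonic function and of a Choquet--Deny argument comes from the finite-dimensional theory \cite{Kesten,GLP} and from Feller's proof of the renewal theorem \cite{Feller}. The polymer mass is viewed as a Markov chain modulo translations in \cite{BC}, and overshoot estimates are central in \cite{JL}.

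Section~\ref{sec:prelim} fixes notation. The results on tails are stated in Section~\ref{sec:rv} and those on clusters in Section~\ref{sec:clusters}. Sections~\ref{sec:proofband}--\ref{sec:proofclusters} contain the proofs, and the appendix relates our assumptions to the Lyapunov exponent.

\section{Preliminaries}\label{sec:prelim}

We write $|v|$ for the maximum norm of a point and $|D|$ for the cardinality of a finite set. The constants $c,C\in(0,\infty)$ may change from line to line. Fields are shifted by $(T_vz)_w=z_{v+w}$.

A \emph{test function} is a bounded Lipschitz function on a Euclidean space that vanishes near the origin. Measures \emph{converge away from the origin} if their integrals of test functions converge to those of a measure that is finite outside every neighborhood of the origin. The convergence then extends to bounded continuous functions vanishing near the origin.

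A stationary field $(Z_v)$ is \emph{regularly varying} with index $\kappa$ if $\PP(|Z_0|>x)$ is regularly varying with index $-\kappa$ and, for each finite $D$, the measures $\PP((Z_v/x)_{v\in D}\in\cdot)/\PP(|Z_0|>x)$ converge away from the origin. We use two facts from \cite[Sections 2--3]{WS}. First, the finite-dimensional laws of $(Z_v/x)$ given $|Z_0|>x$ converge to those of $(\mathcal R\Theta_v)$, where $\PP(\mathcal R>s)=s^{-\kappa}$ for $s\ge1$, and the \emph{spectral field} $\Theta$ is independent of $\mathcal R$ with $|\Theta_0|=1$. Secondly, if $K\ge0$ is measurable, $K(sz)=K(z)$ for $s>0$, and $K(z)=0$ when $z_0=0$, then
\begin{equation}\label{eq:timechange}
 \EE K(T_v\Theta)=\EE\bigl[K(\Theta)|\Theta_{-v}|^\kappa\bigr].
\end{equation}

Next we introduce the matrices. Let $k\ge0$, let $I$ be finite, and put $E=I\times\ZZ^k$. A point $x=(i,z)$ has \emph{type} $i$ and \emph{site} $z$, and $|x-y|$ is the distance between the sites of $x$ and $y$. The unit row vectors are denoted $\delta_x$, and the translation matrix $\mathsf T_z$ is given by $\delta_{(i,z')}\mathsf T_z=\delta_{(i,z'+z)}$.

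A random non-negative $E\times E$ matrix $A$ is a \emph{stationary band matrix} if its law is invariant under translations of $E$ and, for some constant $R\in\NN$, $A(x,y)=0$ whenever $|x-y|>R$. Let $\Pi_n=A_1\cdots A_n$ be a product of independent copies, with $\Pi_0$ the identity. Each row and each column of $\Pi_n$ has at most $b_n=|I|(2Rn+1)^k$ non-zero entries. We call $A$ \emph{irreducible} if for all types $i,j$ there are $n_{ij}\ge1$ and $z$ with $\PP(\Pi_{n_{ij}}((i,0),(j,z))>0)>0$.

For a row vector $\mu$ and a given $\beta\in(0,1]$, put
\[
 \norm{\mu}=\Bigl(\sum_x|\mu(x)|^\beta\Bigr)^{1/\beta},\qquad \norm{\mu}_\infty=\sup_x|\mu(x)|.
\]
The set $\MM=\{\mu\ge0:\norm\mu<\infty\}$ is complete and separable in the metric $\norm{\mu-\mu'}^\beta$. If $U_x$ are random row vectors or random numbers and $p\ge\beta$, then subadditivity of $\norm\cdot^\beta$ and Minkowski's inequality in $L^{p/\beta}$ give
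\begin{equation}\label{eq:mink}
 \EE\Bigl\lVert\sum_x\mu(x)U_x\Bigr\rVert^p\le\norm\mu^p\sup_x\EE\norm{U_x}^p .
\end{equation}
In particular, $\EE\norm{\mu\Pi_n}^p\le M_n(p)\norm\mu^p$, where $M_n(p)=\max_x\EE\norm{\delta_x\Pi_n}^p$.

\begin{lemma}\label{lem:Lambda}
Let $A$ be an irreducible stationary band matrix whose entries have finite moments of order $p\ge\beta$. Then $\Lambda(p)=\lim_n n^{-1}\log M_n(p)$ exists and is finite. For all $x$, $i$ and $n\ge1$,
\begin{gather}
 \EE\norm{\delta_x\Pi_n}^p\ge cM_n(p)\ge ce^{n\Lambda(p)},\label{eq:lower}\\
 \EE\max_z\Pi_n((i,0),(i,z))^p\le e^{n\Lambda(p)},\qquad \EE\norm{\delta_x\Pi_n}_\infty^p\le Ce^{n\Lambda(p)}.\label{eq:upper}
\end{gather}
\end{lemma}

\begin{proof}
The sequence $M_n(p)$ is submultiplicative, so the limit exists in $[-\infty,\infty)$ and $M_n(p)\ge e^{n\Lambda(p)}$. Irreducibility gives
\[
 c\,\EE\norm{\delta_{(j,0)}\Pi_n}^p\le\EE\norm{\delta_{(i,0)}\Pi_{n_{ij}+n}}^p\le M_{n_{ij}}(p)\,\EE\norm{\delta_{(i,0)}\Pi_n}^p,
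\]
which proves \eqref{eq:lower}. Put $s_n^{ij}=\EE\max_z\Pi_n((i,0),(j,z))^p$. Restarting from a maximizing site shows that $s^{il}_{n+n'}\ge s_n^{ij}s_{n'}^{jl}$. Hence $(s_n^{ii})^m\le M_{nm}(p)$ for all $m$, so $s_n^{ii}\le e^{n\Lambda(p)}$. In particular $\Lambda(p)>-\infty$. The last bound follows from $s_n^{ij}s^{ji}_{n_{ji}}\le s^{ii}_{n+n_{ji}}$.
\end{proof}

Since $b_n$ grows polynomially, the \emph{moment Lyapunov function} $\Lambda$ does not depend on $\beta$. It is therefore defined, and \eqref{eq:upper} holds, for all $p>0$ for which the entries have a finite $p$th moment. By H\"older's inequality, $\Lambda$ is convex and $\Lambda(p)/p$ is non-decreasing. Consequently, if $\Lambda(\alpha)=0$ and $\Lambda$ is negative at some point of $(0,\alpha)$, then $\Lambda<0$ on $(0,\alpha)$ and $\Lambda>0$ to the right of $\alpha$.

\section{Results on regular variation}\label{sec:rv}

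Let $d\ge2$. Since $S$ lies in an open half-space, there is a surjective homomorphism $\ell:\Zd\to\ZZ$ with $\ell\ge1$ on $S$. We call $\ell(v)$ the \emph{level} of $v$ and put $L=\max_S\ell$. Define
\[
 G(v)=\sum\prod_{i=1}^j\bigl(\varphi_{u_i}\xi^2_{-u_1-\dots-u_i}+\psi_{u_i}\bigr),\qquad W_n=\sum_{n-L<\ell(v)\le n}G(v),
\]
where the first sum is over all $j\ge0$ and $u_1,\dots,u_j\in S$ with $u_1+\dots+u_j=v$. Iteration shows that the minimal non-negative solution of \eqref{eq:garch} is the stationary field with $\sigma_0^2=\omega\sum_vG(v)$. This is the solution we study. As shown in Section~\ref{sec:proofgarch}, $W_n$ is a row sum of a product of irreducible stationary band matrices. Their moment Lyapunov function is
\[
 \Lambda(p)=\lim_{n\to\infty}n^{-1}\log\EE W_n^p .
\]

\begin{assumption}\label{ass:garch}
\leavevmode
\begin{enumerate}[label=\normalfont(\roman*)]
\item The set $S$ generates the group $\Zd$. Moreover, $\varphi_u+\psi_u>0$ for all $u\in S$, and $\varphi_u>0$ for some $u\in S$.
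\item The noise satisfies $\EE\xi_0^2=1$ and $\PP(\xi_0=0)=0$.
\item There are $0<\alpha<q$ such that $\EE|\xi_0|^{2q}<\infty$, $\Lambda(\alpha)=0$, and $\Lambda$ is negative at some point of $(0,\alpha)$.
\end{enumerate}
\end{assumption}

If $S$ generates a proper subgroup, the field consists of independent copies on the cosets, and one should replace $\Zd$ by that subgroup. Condition (iii) is the usual Cram\'er condition. The following proposition, proved in the appendix, shows when it holds.

\begin{proposition}\label{prop:lyap}
Assume {\normalfont(i)}, {\normalfont(ii)} and $\EE\log\xi_0^2>-\infty$. Then $n^{-1}\log W_n$ converges in $L^1$ to the Lyapunov exponent $\gamma=\lim_{p\downarrow0}\Lambda(p)/p$. If $\gamma>0$, then \eqref{eq:garch} has no finite non-negative solution. If $\sum_u(\varphi_u+\psi_u)<1$, then $\gamma<0$. If $\gamma<0$, then {\normalfont(iii)} holds in each of the following cases:
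\begin{enumerate}[label=\normalfont(\alph*)]
\item $1<\EE(\varphi_u\xi_0^2+\psi_u)^q<\infty$ for some $q>0$ and some $u$ with $\varphi_u>0$;
\item $\xi_0$ has moments of all orders and $\PP(\sum_u(\varphi_u\xi_0^2+\psi_u)>1)>0$.
\end{enumerate}
\end{proposition}

\begin{theorem}\label{thm:garch}
Let $d\ge2$ and let Assumption~\ref{ass:garch} hold. Let $(Z_v)$ be either $(\sigma_v)$ or $(\sigma_v\xi_v)$.
\begin{enumerate}[label=\normalfont(\alph*)]
\item There is $c_*\in(0,\infty)$ such that, as $x\to\infty$,
\[
 \PP(\sigma_0>x)\sim c_*x^{-2\alpha},\qquad \PP(|\sigma_0\xi_0|>x)\sim c_*\EE|\xi_0|^{2\alpha}\,x^{-2\alpha}.
\]
\item The field $(Z_v)$ is regularly varying with index $2\alpha$.
\item For all $v\in\Zd$ and $x\ge1$,
\begin{equation}\label{eq:extremogram}
 \PP\bigl(|Z_v|>x\bigm||Z_0|>x\bigr)\le C\bigl(e^{-c|v|}+x^{-c}\bigr).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{example}
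The choice $S=\{(1,0),(0,1)\}$ gives a quarter-plane model, and $S=\{1\}\times\{-1,0,1\}^{d-1}$ gives a spatio-temporal GARCH$(1,1)$ model. Gaussian and standardized Student noise satisfy Proposition~\ref{prop:lyap}(a). For such noise, Theorem~\ref{thm:garch} applies whenever $\gamma<0$, and there is no solution when $\gamma>0$. We do not treat the boundary case $\gamma=0$.
\end{example}

\begin{example}
Take $\psi_u=0$ and $\varphi_u=\lambda/(2k)$ for the $2k$ lags $(1,\pm e_j)$ in $\ZZ^{1+k}$, where $k\ge1$ and $0<\lambda<1$, and let $\xi_0^2$ be log-normal. Then $\sigma_0^2/\omega=\sum_n\lambda^n\mathcal W_n$, where $\mathcal W_n$ is the normalized partition function of the nearest-neighbor polymer in a Gaussian environment. This generating function thus has an exact Pareto tail at every positive finite temperature.
\end{example}

We now state the general theorem. Let $(A_n,B_n)$ be independent copies of a pair $(A,B)$, where $B$ is a non-negative column vector indexed by $E$. Then
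\[
 V=\sum_{n\ge0}\Pi_nB_{n+1}
\]
has the law of the minimal stationary solution of $V_t=A_tV_{t-1}+B_t$. A deterministic matrix is \emph{admissible} if its entries are bounded and it belongs to the support of the law of $A$ in the product topology. Let $\GG$ be the semigroup generated by the admissible matrices and the translations $\mathsf T_z$.

\begin{assumption}\label{ass:band}
\leavevmode
\begin{enumerate}[label=\normalfont(\roman*)]
\item The law of $(A,B)$ is translation invariant, $A$ is an irreducible stationary band matrix, and $\PP(B\ne0)>0$.
\item The columns of $A$, grouped by site, are independent, or the same is true of the rows.
\item There are $0<\alpha<q$ such that the entries of $A$ and $B$ have finite $q$th moments, $\Lambda(\alpha)=0$, and $\Lambda$ is negative at some point of $(0,\alpha)$.
\item Let $\beta=\alpha/(1+\alpha)$. There are $g\in\GG$, $\lambda>1$, $\varrho\in\MM\setminus\{0\}$ and a bounded, strictly positive column vector $r$ such that
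\[
 \lambda^{-n}\mu g^n\to(\mu r)\varrho\quad\text{in }\MM\quad\text{for all }\mu\in\MM .
\]
The non-zero numbers $\varrho g'r$, $g'\in\GG$, generate a dense subgroup of the multiplicative group $(0,\infty)$.
\end{enumerate}
\end{assumption}

Condition (iv) corresponds to Kesten's assumption that the spectral radii of the strictly positive matrices in $\GG$ generate a dense group. For $k=0$ it follows from that assumption, (iii) and the Perron--Frobenius theorem.

\begin{theorem}\label{thm:band}
Under Assumption~\ref{ass:band}, the limit $\lim_{t\to\infty}t^\alpha\PP(V(x)>t)$ exists in $(0,\infty)$ for every $x\in E$. Moreover, for all $\mu^1,\dots,\mu^J\in\MM$, the measures
\[
 t^\alpha\,\PP\bigl(t^{-1}(\mu^1V,\dots,\mu^JV)\in\cdot\bigr)
\]
converge away from the origin as $t\to\infty$.
\end{theorem}

\section{Results on extremal clusters}\label{sec:clusters}

Let $(Z_v)$ be as in Theorem~\ref{thm:garch}, with spectral field $\Theta$. By \eqref{eq:extremogram},
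\[
 \EE\min(1,|\Theta_v|^{2\alpha})=\PP(\mathcal R|\Theta_v|>1)\le Ce^{-c|v|}.
\]
Hence $\sum_v|\Theta_v|^{2\alpha}<\infty$ almost surely, and we can define the cluster shape
\[
 Q=\Theta\Big/\Bigl(\sum_v|\Theta_v|^{2\alpha}\Bigr)^{1/(2\alpha)};
\]
see \cite{PS,BP} for representations of this kind.

We use index sets as in \cite[Section 4]{SR}. Let $\CC\subseteq\R^d$ be bounded, with volume one and a boundary of volume zero. Let $\cn\in(0,\infty)^d$ have non-decreasing coordinates tending to infinity, and put $D_n=\cn\CC\cap\Zd$, with coordinatewise multiplication. Choose $a_n$ such that $|D_n|\,\PP(|Z_0|>a_n)\to1$.

Let $Y=(Y_v)$ be a stationary real-valued field, independent of $(\xi_v)$, with $\EE|Y_0|^{2\alpha}<\infty$. We write $\PP_y$ for the conditional law of $Y$ given the shift-invariant $\sigma$-algebra, evaluated at the realization $y$. Under the corresponding expectation $\EE_y$, the field $Q$ is taken independent of $Y$.

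\begin{theorem}\label{thm:pp}
Let Assumption~\ref{ass:garch} hold. For almost every realization $y$ of $Y$,
\[
 N_n=\sum_{v\in D_n}\delta_{(v/\cn,\;y_vZ_v/a_n)}\ \xrightarrow{\ \mathcal D\ }\ N=\sum_{i\ge1}\sum_{v\in\Zd}\delta_{(U_i,\;\Gamma_i^{-1/(2\alpha)}Y^i_vQ^i_v)}
\]
as point processes on $\R^d\times([-\infty,\infty]\setminus\{0\})$. Here $(\Gamma_i)$ are the points of a unit rate Poisson process on $(0,\infty)$, the $U_i$ are uniform on $\CC$, the $Y^i$ have law $\PP_y$, the $Q^i$ are copies of $Q$, and all of these are independent.
\end{theorem}

\begin{corollary}\label{cor:max}
For almost every $y$ and all $x>0$,
\[
 \PP\bigl(\max_{v\in D_n}Y_vZ_v\le a_nx\bigm|Y=y\bigr)\to\exp\bigl(-x^{-2\alpha}\eta(y)\bigr),\qquad \eta(y)=\EE_y\sup_v(Y_vQ_v)_+^{2\alpha}.
\]
The field $(|Z_v|)$ has extremal index $\theta=\EE\max_v|Q_v|^{2\alpha}$, and $0<\theta<1$.
\end{corollary}

The function $\eta$ is the extremal functional of \cite{SR}, except that we normalize by the tail of $|Z_0|$ and not by that of $Z_0$.

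\section{Proof of Theorem~\ref{thm:band}}\label{sec:proofband}

Assumption~\ref{ass:band} is in force in this section. From now on $\beta=\alpha/(1+\alpha)$, so that $\alpha(1-\beta)=\beta$. We fix $p$ so close to $\alpha$ that
\begin{equation}\label{eq:p}
 \alpha<p<\min(q,2\alpha)\qquad\text{and}\qquad (p-\beta)\frac{q}{q-\beta}<\alpha .
\end{equation}
For a function $H$ on $\MM$ put $PH(\mu)=\EE H(\mu A)$, and call $H$ \emph{harmonic} if $PH=H$.

For $a\in\{\alpha,p\}$ and a constant $\chi>0$ to be chosen, we measure the spread of $\mu\in\MM$ by
\[
 \Phi_a(\mu)=\sum_{x,y}e^{\chi|x-y|}\bigl(\mu(x)\mu(y)\bigr)^{a/2}\in[0,\infty].
\]
If $\mu$ attains its maximum at $x^*$, then $\mu(y)^a\le e^{-\chi|y-x^*|}\Phi_a(\mu)$ for all $y$. This has two consequences. First, the vectors in $\{\Phi_a\le K\}$ can be translated so that they are dominated by one element of $\MM$. Thus \emph{this set is relatively compact up to translations}. Secondly, splitting the sum that defines $\norm\mu^\beta$ at a large distance from $x^*$ gives, for every $\eps>0$,
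\begin{equation}\label{eq:interp}
 \norm\mu^a\le C\Phi_a(\mu),\qquad \norm\mu^a\le\eps\Phi_a(\mu)+C_\eps\norm\mu_\infty^a .
\end{equation}

\begin{lemma}\label{lem:drift}
There are $m\in\NN$, $\chi>0$ and $C_1$ such that, for $a\in\{\alpha,p\}$,
\[
 P\Phi_a\le C\Phi_a\qquad\text{and}\qquad P^m\Phi_a\le\tfrac12\Phi_a+C_1\norm\cdot_\infty^a .
\]
\end{lemma}

\begin{proof}
A column of $\Pi_n$ has at most $b_n$ non-zero entries, so
\[
 (\mu\Pi_n)(x')^{a/2}\le b_n^{a/2}\sum_x\mu(x)^{a/2}\Pi_n(x,x')^{a/2}.
\]
With $U_x=\sum_{x'}\Pi_n(x,x')^{a/2}$ we obtain
\begin{equation}\label{eq:pairs}
 P^n\Phi_a(\mu)\le b_n^ae^{2\chi Rn}\sum_{x,y}e^{\chi|x-y|}\bigl(\mu(x)\mu(y)\bigr)^{a/2}\,\EE[U_xU_y].
\end{equation}
Since $\max_x\EE U_x^2<\infty$ for each $n$, the first claim follows.

If $|x-y|>2Rn$, then $U_x$ and $U_y$ are independent by Assumption~\ref{ass:band}(ii). By \eqref{eq:upper}, $\EE U_x\le Cb_ne^{n\Lambda(a/2)}$, and $\Lambda(a/2)<0$ because $a/2<\alpha$. We can therefore choose $n=m$ such that $b_m^a(\max_x\EE U_x)^2\le1/8$ for both values of $a$, and then $\chi$ such that $e^{2\chi Rm}\le2$. The pairs with $|x-y|>2Rm$ contribute at most $\Phi_a(\mu)/4$ to \eqref{eq:pairs}. The other pairs contribute at most $C\sum_x\mu(x)^a\le C\norm\mu^a$. By \eqref{eq:interp}, this is at most $\Phi_a(\mu)/4+C_1\norm\mu_\infty^a$.
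\end{proof}

For joint tails we need tuples $\mu=(\mu^1,\dots,\mu^J)\in\MM^J$, on which matrices act componentwise. For a tuple, or a difference of tuples, put $\bar\mu(x)=\sum_j|\mu^j(x)|$. The functions $\norm\cdot$, $\norm\cdot_\infty$, $\Phi_a$ and the function $h$ below are extended to tuples by evaluating them at $\bar\mu$. Let $\HH$ be the class of translation invariant functions $H:\MM^J\to\R$ with $H(0)=0$ and
\begin{equation}\label{eq:class}
 |H(\mu)-H(\mu')|\le C\norm{\mu-\mu'}^\beta\bigl(\norm\mu+\norm{\mu'}\bigr)^{\alpha-\beta}
\end{equation}
for some $C$. In particular, $|H|\le C\norm\cdot^\alpha$.

By the Arzel\`a--Ascoli theorem, a sequence in $\HH$ with a common constant has a subsequence that converges, uniformly on compact sets, to an element of $\HH$. By dominated convergence, $P$ commutes with such limits. The rescaled functions
\[
 H_s(\mu)=s^{-\alpha}H(s\mu),\qquad s>0,
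\]
satisfy \eqref{eq:class} with the same constant as $H$. A \emph{scaling limit} of $H$ is the limit of $H_{s_j}$ along any sequence $s_j>0$ for which it exists. Scaling limits of harmonic functions are harmonic. By a diagonal argument, a scaling limit of a scaling limit of $H$ is a scaling limit of $H$.

\begin{lemma}\label{lem:h}
There is a harmonic function $h\in\HH$ with $h_s=h$ for all $s$ and
\begin{equation}\label{eq:hbounds}
 c\norm\mu_\infty^\alpha\le h(\mu)\le C\norm\mu^\alpha .
\end{equation}
Every harmonic $H\in\HH$ satisfies $|H|\le C_Hh$ for some $C_H$. There is $C_0$ such that, for every finitely supported $\mu$, we have $P^n\Phi_\alpha(\mu)\le C_0h(\mu)$ for some $n$.
\end{lemma}

\begin{proof}
Iterating Lemma~\ref{lem:drift} gives
\begin{equation}\label{eq:iterate}
 P^{lm}\Phi_\alpha(\mu)\le2^{-l}\Phi_\alpha(\mu)+2C_1\sup_n\EE\norm{\mu\Pi_n}_\infty^\alpha .
\end{equation}
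For $\mu=\delta_x$ the supremum is finite, by \eqref{eq:upper} and $\Lambda(\alpha)=0$. By \eqref{eq:interp} and submultiplicativity, $\sup_nM_n(\alpha)<\infty$.

The function $\norm\cdot^\alpha=(\norm\cdot^\beta)^{1+\alpha}$ satisfies \eqref{eq:class}. H\"older's inequality and \eqref{eq:mink} then show that the functions $h_n=n^{-1}\sum_{j<n}P^j\norm\cdot^\alpha$ satisfy \eqref{eq:class} with a common constant. Let $h$ be a subsequential limit. It is homogeneous and non-decreasing, and it is harmonic because $|Ph_n-h_n|\le C\norm\cdot^\alpha/n$. By \eqref{eq:lower}, $h(\delta_x)\ge c$, which gives \eqref{eq:hbounds}.

If $H\in\HH$ is harmonic, then $|H|\le C_Hh_n$ for all $n$, so $|H|\le C_Hh$. The last claim follows from \eqref{eq:iterate}, since $c\,\EE\norm{\mu\Pi_n}_\infty^\alpha\le\EE h(\mu\Pi_n)=h(\mu)$.
\end{proof}

The next estimate will give the upper bound, the lower bound and the convergence of the tail.

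\begin{lemma}\label{lem:apriori}
There is $C_2$ with the following property. Let $H:\MM\to\R$ be measurable and bounded in absolute value by a multiple of $\norm\cdot^\beta+\norm\cdot^p$. Suppose that, for some $\eps>0$,
\[
 H-PH\le\eps\Phi_p\ \text{ on }\{\norm\mu\le1\},\qquad H\le\eps\Phi_p\ \text{ on }\{\norm\mu>1\}.
\]
Then $H(s\delta_x)\le C_2\eps s^\alpha$ for all $x\in E$ and $0<s\le1$.
\end{lemma}

\begin{proof}
Put $\mu_n=s\delta_x\Pi_n$. For $N\ge1$ let $\tau=N\wedge\inf\{n:\norm{\mu_n}>1\}$, so that $\tau\ge1$. We claim that, uniformly in $N$ and $s$,
\begin{equation}\label{eq:green}
 \Sigma:=\EE\sum_{n\le\tau}\Phi_p(\mu_n)\le C_2s^\alpha .
\end{equation}
Note that $\Sigma<\infty$ by Lemma~\ref{lem:drift}.

By \eqref{eq:lower}, $\EE\norm{\delta_y\Pi_n}_\infty^p\ge cb_n^{-p/\beta}e^{n\Lambda(p)}$ for all $y$, and $\Lambda(p)>0$. Hence there is $m'$ with $P^{m'}\norm\cdot_\infty^p\ge2\norm\cdot_\infty^p$. On finitely supported vectors define
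\[
 \Psi=\sum_{j<m}P^j\Phi_p-C_1\sum_{j<m'}P^j\norm\cdot_\infty^p .
\]
Lemma~\ref{lem:drift} gives $\Psi-P\Psi\ge\frac12\Phi_p$. Together with \eqref{eq:mink} and \eqref{eq:interp}, it also gives
\[
 C\Phi_p\ge\Psi\ge\Phi_p-C\norm\cdot^p\ge\tfrac12\Phi_p-C\norm\cdot_\infty^p .
\]
By optional stopping, $\EE\Psi(\mu_\tau)+\frac12\EE\sum_{n<\tau}\Phi_p(\mu_n)\le\Psi(\mu_0)$. Therefore
\begin{equation}\label{eq:absorb}
 \Sigma\le Cs^p+C\,\EE\norm{\mu_\tau}_\infty^p .
\end{equation}
We bound the last term by interpolating between the orders $\alpha$ and $q$. As $h(\mu_n)$ is a martingale, $\EE\norm{\mu_\tau}_\infty^\alpha\le Cs^\alpha$. As $\norm{\mu_n}\le1$ for $n<\tau$,
\[
 \EE\norm{\mu_\tau}^q\le\EE\sum_{n<\tau}\norm{\mu_{n+1}}^q\le M_1(q)\,\EE\sum_{n<\tau}\norm{\mu_n}^q\le M_1(q)\,\EE\sum_{n<\tau}\norm{\mu_n}^p\le C\Sigma .
\]
The inequality $t^p\le K^{p-\alpha}t^\alpha+K^{p-q}t^q$ now gives $\EE\norm{\mu_\tau}_\infty^p\le CK^{p-\alpha}s^\alpha+CK^{p-q}\Sigma$. For large $K$ the last term can be absorbed on the left of \eqref{eq:absorb}. This proves \eqref{eq:green}.

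Finally, $\norm{\mu_\tau}\le1$ implies $\tau=N$, so
\[
 H(\mu_0)=\EE\sum_{n<\tau}(H-PH)(\mu_n)+\EE H(\mu_\tau)\le\eps\Sigma+C_H\EE\norm{\mu_N}^\beta .
\]
The last term tends to zero as $N\to\infty$, because $\Lambda(\beta)<0$.
\end{proof}

Assumption~\ref{ass:band}(iv) enters through the following maximum principle. For $w\in[0,\infty)^J$ write $w\varrho=(w_1\varrho,\dots,w_J\varrho)$.

\begin{lemma}\label{lem:max}
Let $H\in\HH$ be harmonic and put $\kappa=\sup_{\mu\ne0}H(\mu)/h(\mu)$. There are a scaling limit $\hat H$ of $H$ and $w\ne0$ such that $\hat H(tw\varrho)=\kappa h(tw\varrho)$ for all $t>0$.
\end{lemma}

\begin{proof}
\emph{Step 1: if $D\in\HH$ is non-negative and harmonic and $D(\mu)=0$, then $D(\mu g')=0$ for all $g'\in\GG$.} It suffices to treat an admissible $g'$. We have $D(\mu A)=0$ almost surely, so by continuity it suffices that $\mu A$ is arbitrarily close to $\mu g'$ with positive probability. Now
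\[
 \norm{\mu A-\mu g'}^\beta\le\sum_{x,y}\bar\mu(x)^\beta|A(x,y)-g'(x,y)|^\beta,
\]
and this series has finite mean. Split it according to whether the site of $y$ lies in a large box; if the rows are independent, use the site of $x$. The two parts are independent. The outer part has small mean. The inner part involves finitely many entries, and is small with positive probability because $g'$ is in the support.

\emph{Step 2: a scaling limit attains the supremum.} Put $D=\kappa h-H\ge0$ and let $\eps>0$. By continuity there is a finitely supported $\mu$ with $D(\mu)<\eps h(\mu)$. With $n$ from Lemma~\ref{lem:h},
\[
 \EE\bigl[\eps^{-1}D(\mu\Pi_n)+C_0^{-1}\Phi_\alpha(\mu\Pi_n)\bigr]<2h(\mu)=2\,\EE h(\mu\Pi_n).
\]
So some $\nu\ne0$ satisfies $D(\nu)\le2\eps h(\nu)$ and $\Phi_\alpha(\nu)\le2C_0h(\nu)$. Write $\nu=s_\eps\nu_\eps$ with $\norm{\nu_\eps}=1$. Then $D_{s_\eps}(\nu_\eps)\le C\eps$ and $\Phi_\alpha(\nu_\eps)\le C$. After translations, and along a sequence $\eps\to0$, we have $\nu_\eps\to\mu^*\ne0$ and $D_{s_\eps}\to\tilde D$. The function $\tilde D$ is non-negative and harmonic, and $\tilde D(\mu^*)=0$.

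\emph{Step 3: the zeros fill a ray.} Put $w=\mu^*r\ne0$, and let $\hat D$ be a limit of $\tilde D_{\lambda^{n_j}}$ with $n_j\to\infty$. For $l\in\ZZ$ and large $j$, Step 1 gives $\tilde D_{\lambda^{n_j}}(\lambda^{-n_j}\mu^*g^{n_j+l})=0$. Hence $\hat D(\lambda^lw\varrho)=0$. The set
\[
 \mathcal T=\{t>0:\hat D(t\lambda^lw\varrho)=0\text{ for all }l\in\ZZ\}
\]
is thus non-empty, and it is closed in $(0,\infty)$. If $t\in\mathcal T$ and $g'\in\GG$, then $\hat D(t\lambda^{l-n}w\varrho g'g^n)=0$ by Step 1. Letting $n\to\infty$ shows that $t\,\varrho g'r\in\mathcal T$ when $\varrho g'r\neq0$.

The set $\{s>0:s\mathcal T\subseteq\mathcal T\}$ is therefore a closed semigroup containing $\lambda^\ZZ$ and all non-zero numbers $\varrho g'r$. It is a group, since $(0,\infty)/\lambda^\ZZ$ is compact. By Assumption~\ref{ass:band}(iv) it is all of $(0,\infty)$. So $\mathcal T=(0,\infty)$, and $\hat H=\kappa h-\hat D$ has the required property.
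\end{proof}

\begin{lemma}\label{lem:liouville}
For $J=1$, every harmonic $H\in\HH$ is a multiple of $h$.
\end{lemma}

\begin{proof}
Fix $s>0$ and put $\kappa=\sup(H_s-H)/h$. Apply Lemma~\ref{lem:max} to $H_s-H$. Passing to a subsequence, we may write the resulting scaling limit as $\hat H_s-\hat H$, where $\hat H$ is a scaling limit of $H$. The bounded function $\phi(t)=\hat H(t\varrho)/h(t\varrho)$ then satisfies $\phi(st)-\phi(t)=\kappa$ for all $t>0$, so $\kappa=0$. The same argument applies to $-H$, and we conclude that $H_s=H$.

Thus $H$ is its own only scaling limit. Lemma~\ref{lem:max}, applied to $H$ and $-H$, now gives $\sup H/h=H(\varrho)/h(\varrho)=\inf H/h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:band}]
For $\beta\le a<\alpha$, the sequence $M_n(a)$ decays exponentially. Subadditivity and Minkowski's inequality give $\max_x\EE V(x)^a<\infty$. By \eqref{eq:mink}, and by Jensen's inequality for $a<\beta$,
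\begin{equation}\label{eq:Vmoments}
 \EE(\bar\mu V)^a\le C_a\norm\mu^a,\qquad 0<a<\alpha .
\end{equation}
For a test function $f$ on $\R^J$ put $F(\mu)=\EE f(\mu V)$. Then $F$ is bounded and translation invariant, and $|F|\le C\norm\cdot^\beta$. We must show that $F_s$ converges as $s\to0$.

\emph{Step 1: $F$ is almost harmonic.} We have $V=B_1+A_1V'$, where $V'$ is a copy of $V$ independent of $(A_1,B_1)$, and $PF(\mu)=\EE f(\mu A_1V')$. For $b,b'\in[0,\infty)^J$, the properties of $f$ give $|f(b+b')-f(b')|\le C|b|^\beta|b+b'|^{p-\beta}$. H\"older's inequality with exponents $q/\beta$ and $q/(q-\beta)$, together with \eqref{eq:mink}, \eqref{eq:p} and \eqref{eq:Vmoments}, yields
\begin{equation}\label{eq:almost}
 |F(\mu)-PF(\mu)|\le C\,\EE\bigl[(\bar\mu B_1)^\beta(\bar\mu V)^{p-\beta}\bigr]\le C\norm\mu^p .
\end{equation}
Consequently, $|F_s-PF_s|\le Cs^{p-\alpha}\norm\cdot^p$.

\emph{Step 2: upper bound.} Take $J=1$ and $f\ge1_{(1,\infty)}$. Lemma~\ref{lem:apriori} applies to $F$ and gives $\PP(V(x)>t)\le Ct^{-\alpha}$ for all $t>0$. If $\mu V>t$, then $\mu(x)V(x)>t\mu(x)^\beta/\norm\mu^\beta$ for some $x$. Since $\alpha(1-\beta)=\beta$, a union bound gives
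\begin{equation}\label{eq:weak}
 \PP(\mu V>t)\le C\norm\mu^\alpha t^{-\alpha},\qquad\mu\in\MM,\ t>0 .
\end{equation}
For general $J$ and $f$, and every $\eps>0$, it follows that
\begin{align*}
 |F(\mu)-F(\mu')|&\le C\,\PP(|\mu V-\mu'V|>\eps)+C\eps\bigl(\PP(\bar\mu V>c)+\PP(\bar\mu'V>c)\bigr)\\
 &\le C\eps^{-\alpha}\norm{\mu-\mu'}^\alpha+C\eps\bigl(\norm\mu+\norm{\mu'}\bigr)^\alpha .
\end{align*}
The choice $\eps=\norm{\mu-\mu'}^\beta/(\norm\mu+\norm{\mu'})^\beta$ shows that $F\in\HH$. So $(F_s)$ is relatively compact, and by Step 1 its limit points as $s\to0$ are harmonic.

\emph{Step 3: convergence for $J=1$.} By Lemma~\ref{lem:liouville}, every limit point is a multiple of $h$. Suppose that $F_{s_j}\to\kappa h$ with $s_j\to0$, and put $H^j=F_{s_j}-\kappa h$. On $\{\Phi_p\le K\}$ we have $H^j\to0$ uniformly, by compactness and translation invariance. On $\{\Phi_p>K\}$ we have $|H^j|\le C\Phi_p^{\alpha/p}\le CK^{\alpha/p-1}\Phi_p$. As $\Phi_p\ge c$ when $\norm\mu>1$, we obtain $\sup_{\norm\mu>1}|H^j(\mu)|/\Phi_p(\mu)\to0$.

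In view of Step 1, Lemma~\ref{lem:apriori} applies to $\pm H^j$ with constants $\eps_j\to0$. Evaluating at $(s/s_j)\delta_x$ gives
\[
 |F_s(\delta_x)-\kappa h(\delta_x)|\le C_2\eps_j\qquad\text{for all }s\le s_j .
\]
Thus $F_s(\delta_x)\to\kappa h(\delta_x)$, and $\kappa h$ is the only limit point.

\emph{Step 4: convergence for general $J$.} Let $H$ and $H'$ be two limit points. For each $w$, Step 3 applied to the test function $t\mapsto f(tw)$ shows that $H(w\varrho)=H'(w\varrho)$. All scaling limits of $H-H'$ therefore vanish at all points $w\varrho$. Lemma~\ref{lem:max} gives $\sup(H-H')/h=0$, and by symmetry $H=H'$.

By \eqref{eq:weak}, the measures in the theorem are bounded and tight outside every neighborhood of the origin. Since their integrals of test functions converge, they converge away from the origin. The limit is homogeneous of order $-\alpha$, so $t^\alpha\PP(V(x)>t)$ has a finite limit.

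\emph{Step 5: positivity.} Let $J=1$ and $\eps=h(\delta_x)/(2C_2)$. Choose $K$ such that $h\le\eps\Phi_p$ on $\{\Phi_p>K\}$. On the set $\{\norm\mu>1,\ \Phi_p\le K\}$, the function $h$ is bounded, and $\norm\mu_\infty$ is bounded away from zero by \eqref{eq:interp}. By Assumption~\ref{ass:band}(i), there is $c>0$ with $\PP(V(y)>c)\ge c$ for all $y$. Hence there is a non-decreasing test function $f\ge0$ for which $F\ge h$ on that set.

Since $B\ge0$, we have $F\ge PF$. So Lemma~\ref{lem:apriori} applies to $h-F$ and gives $F(s\delta_x)\ge s^\alpha h(\delta_x)/2$ for $s\le1$. The limit of $t^\alpha\PP(V(x)>t)$ is therefore positive.
\end{proof}

\section{Proof of Theorem~\ref{thm:garch}}\label{sec:proofgarch}

The theorem is unaffected by an automorphism of $\Zd$. We may therefore write $v=(t,z)$ with $t=\ell(v)$ and $z\in\ZZ^k$, where $k=d-1\ge1$. Let $I=\{0,\dots,L-1\}$ and $o=(0,0)\in E$, and let $R=\max\{|z|:(t,z)\in S\}$. For $e\in[0,\infty)^{\ZZ^k}$ define the matrix $A[e]$ by
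\begin{align*}
 A[e]\bigl((i,z),(i+1,z)\bigr)&=1&&\text{if }i<L-1,\\
 A[e]\bigl((i,z),(0,z-z')\bigr)&=\varphi_ue_{z-z'}+\psi_u&&\text{if }u=(i+1,z')\in S,
\end{align*}
all other entries being zero. A lag of level $i+1$ is thus represented by $i$ waiting steps followed by a jump.

Put $A^{(t)}=A[(\xi^2_{(t,z)})_z]$ and $B(i,z)=\omega1_{\{i=0\}}$. These matrices are i.i.d.\ stationary band matrices, and their columns at different sites are independent. They are irreducible, as the types can be visited in the order $0,1,\dots,L-1,0$. For $\Pi_n=A^{(-1)}\cdots A^{(-n)}$ we have $\Pi_n(o,(i,z))=G(n-i,-z)$. Hence $W_n=\sum_y\Pi_n(o,y)$, and the two definitions of $\Lambda$ agree by \eqref{eq:lower}. Moreover,
\[
 \sigma^2_{(t,z)}=V_t(0,z),\qquad\text{where}\quad V_t=\sum_{n\ge0}A^{(t-1)}\cdots A^{(t-n)}B .
\]
Parts (i)--(iii) of Assumption~\ref{ass:band} therefore follow from Assumption~\ref{ass:garch}.

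\begin{lemma}\label{lem:kesten}
Assumption~\ref{ass:garch} implies Assumption~\ref{ass:band}{\normalfont(iv)}.
\end{lemma}

\begin{proof}
We place a finite expanding pattern in a constant contracting background. Let $\mathcal S$ be the support of $\xi_0^2$. It has at least two points, since otherwise $\Lambda$ would be linear. The matrix $A[e]$ is admissible whenever $e$ is bounded with values in $\mathcal S$.

\emph{Step 1: the background.} Let $s_0=\min\mathcal S$, and regard numbers as constant configurations. Since $A^{(t)}\ge A[s_0]$ and $\Lambda(\beta)<0$, there is $n_1$ with $\max_x\norm{\delta_xA[s_0]^{n_1}}<1$. If $s_0=0$, it is not isolated in $\mathcal S$, because $\PP(\xi_0=0)=0$. So in either case the same inequality holds for $g_1=A[s_1]$ with some $s_1\in\mathcal S\setminus\{0\}$. It follows that $\max_x\norm{\delta_xg_1^n}\to0$.

Call $A[e]$ \emph{local} if $e$ has values in $\mathcal S\setminus\{0\}$ and equals $s_1$ outside a finite set. All local matrices have the same pattern of positive entries, which defines a directed graph on $E$. This graph has a walk of length $n$ from $(0,z)$ to $(0,z-z')$ whenever $(n,z')$ is a sum of elements of $S$.

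\emph{Step 2: the pattern.} There is $v_2=(n_2,z_2)$ with $\PP(G(v_2)>1)>0$, since otherwise $W_n\le b_n$, contradicting $\Lambda(q)>0$. Hence some product $g_2$ of $n_2$ local matrices satisfies $(g_2\mathsf T_{z_2})(o,o)>1$. For integers $M$ and $j$, put $v_3=(n_3,z_3)=M\sum_{u\in S}u$ and
\[
 g=(g_2\mathsf T_{z_2})^j\,g_1^{n_3}\mathsf T_{z_3}\in\GG .
\]
We first choose $M$ so that $g(x,y)>0$ whenever $|x-y|\le1$. Let $x=(i,z)$ and $y=(i',z')$, and fix $(L,\bar z)\in S$. From $x$ one reaches $(0,z-\bar z)$ in $L-i$ steps, and type $i'$ is reached from type $0$ at the same site in $i'$ steps. So $g(x,y)>0$ provided that
\[
 jv_2+v_3+(i-i'-L,\ z-z'-\bar z)
\]
is a sum of elements of $S$. The vector $v_2$ is such a sum. The last vector takes finitely many values, each an integer combination of elements of $S$. The condition therefore holds, for all $j$, once $M$ is large.

Next we choose $j$ so large that $g(o,o)>1$ and that $g_0=g_1^{jn_2+n_3}\mathsf T_{jz_2+z_3}$ satisfies $\max_x\norm{\delta_xg_0}\le1/2$. Then $g=g_0+K$, where $K$ has finitely many non-zero entries.

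\emph{Step 3: convergence of the powers.} On row vectors in $l^1(E)$, the operator $g_0$ has norm at most $1/2$ and $K$ has finite rank. The spectral radius $\lambda\ge g(o,o)>1$ of $g$ thus exceeds its essential spectral radius. The spectral radius of a positive operator belongs to its spectrum \cite[Chapter V]{Schaefer}, so $\lambda$ is a pole of the resolvent. The leading Laurent coefficient is a non-zero positive operator. Its rows and columns supply non-zero, non-negative vectors $\varrho\in l^1(E)$ and $r\in l^\infty(E)$ with $\varrho g=\lambda\varrho$ and $gr=\lambda r$. Both are strictly positive by Step 2, and we normalize them by $\varrho r=1$.

The Markov kernel $g(x,y)r(y)/(\lambda r(x))$ is irreducible and aperiodic, with invariant probability $\varrho(y)r(y)$. Hence $\lambda^{-n}g^n(x,y)\to r(x)\varrho(y)$, and this quantity is at most $r(x)/r(y)$. For $\mu\in\MM$, it follows that $\nu_n=\lambda^{-n}\mu g^n\to(\mu r)\varrho$ coordinatewise. In particular, $\nu_nK$ converges for $\norm\cdot$. Since $g_0$ contracts $\norm\cdot$ by the factor $1/2$, the identity
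\[
 \nu_n=\lambda^{-n}\mu g_0^n+\sum_{l<n}\lambda^{-l-1}\nu_{n-1-l}Kg_0^l
\]
shows that $\nu_n$ converges in $\MM$. In particular $\varrho\in\MM$.

\emph{Step 4: the non-lattice property.} Take $s_2\in\mathcal S\setminus\{s_1\}$. Let $g'_z=A[e]$, where $e$ equals $s_2$ at $z$ and $s_1$ elsewhere. Then
\[
 \varrho g_z'r-\varrho g_1r=(s_2-s_1)\,r(0,z)\sum_{u=(i+1,z')\in S}\varphi_u\,\varrho(i,z+z').
\]
This is non-zero and tends to zero as $|z|\to\infty$; here we use $k\ge1$. The group in question thus contains elements different from $1$ and arbitrarily close to $1$, so it is dense.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:garch}]
Theorem~\ref{thm:band} gives the tail of $\sigma_0$. The tail of $|\sigma_0\xi_0|$ follows by conditioning on $\xi_0$, which is independent of $\sigma_0$, and dominated convergence. This proves (a).

For (b), let $D$ be finite and $t\le\min_D\ell$. Iterating the recursion gives $\sigma_v^2=\rho_v+\mu^vV_t$ for $v\in D$. The numbers $\rho_v$ and the finitely supported vectors $\mu^v$ are functions of the noise at levels in $[t,\ell(v))$, and they have finite $q$th moments. Condition on the noise at levels $\ge t$, which is independent of $V_t$. If $f$ is a test function on $\R^D$, then $(w_v)\mapsto f((\xi_v\sqrt{w_v})_v)$ is bounded, uniformly continuous and zero near the origin. By Theorem~\ref{thm:band}, the conditional expectation of $x^{2\alpha}f((\sigma_v\xi_v/x)_v)$ converges as $x\to\infty$. By \eqref{eq:weak}, it is bounded by the integrable variable $C\sum_{v\in D}|\xi_v|^{2\alpha}(\rho_v^\alpha+\norm{\mu^v}^\alpha)$. Dominated convergence and (a) give (b) for $(\sigma_v\xi_v)$. For $(\sigma_v)$, omit the factors $\xi_v$.

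For (c), write, for $v=(t,z)$ and $n\ge1$,
\begin{equation}\label{eq:split}
 \sigma_v^2=\rho_v^{(n)}+\mu V_{t-n},\qquad\mu=\delta_{(0,z)}A^{(t-1)}\cdots A^{(t-n)} .
\end{equation}
Here $0\le\rho_v^{(n)}\le\sigma_v^2$, and $(\rho_v^{(n)},\mu)$ is a function of the noise in the box
\[
 \Xi=\{(t',z'):t-n\le t'<t,\ |z'-z|\le Rn\}.
\]
By symmetry we may assume that $t\ge0$. Put $n=\lfloor|v|/(2R+1)\rfloor$. We may also assume $n\ge1$, as (c) is trivial for bounded $v$.

The variable $\sigma_0^2$ depends only on sites $(t',z')$ with $t'<0$ and $|z'|\le R|t'|$. If such a site belonged to $\Xi$, we would have $t<n$, $|t'|\le n$ and $|z|\le2Rn$, contradicting the choice of $n$. So $(\rho_v^{(n)},\mu)$ is independent of $(\sigma_0^2,V_{t-n})$. By \eqref{eq:weak}, for all $y\in E$ and $s>0$,
\[
 \EE[V_{t-n}(y)^\beta;\sigma_0^2>s]\le s^\beta\PP(\sigma_0^2>s)+\EE[V(y)^\beta;V(y)>s]\le Cs^{\beta-\alpha}.
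\]
Since $\sum_y\EE\mu(y)^\beta\le M_n(\beta)\le Ce^{-cn}$, subadditivity in \eqref{eq:split} gives
\[
 \PP(\sigma_v^2>s,\ \sigma_0^2>s)\le s^{-\beta}\,\EE[\sigma_v^{2\beta};\sigma_0^2>s]\le Cs^{-\alpha}\bigl(s^{-\beta}+e^{-cn}\bigr).
\]
Together with (a), this proves (c) for $(\sigma_v)$. The other case follows from $\varphi_u(\sigma_v\xi_v)^2\le\sigma_{v+u}^2$, where $u$ is chosen with $\varphi_u>0$.
\end{proof}

\section{Proof of results from Section~\ref{sec:clusters}}\label{sec:proofclusters}

Let $Z_v^{(l)}$ be defined like $Z_v$, with $\sigma_v^2$ replaced by $\rho_v^{(l)}$ from \eqref{eq:split}. It is a function of the noise within distance $Cl$ of $v$, and
\begin{equation}\label{eq:local}
 |Z_v^{(l)}|\le|Z_v|,\qquad\EE|Z_v-Z_v^{(l)}|^{2\beta}\le CM_l(\beta)\le Ce^{-cl}.
\end{equation}

We also need ergodic averages of $Y$. For an integrable function of a stationary field, the averages over increasing boxes with a corner at the origin and sides tending to infinity converge almost surely to the conditional mean given the invariant $\sigma$-algebra \cite[Theorem 6.2.8]{Krengel}; see also \cite[Appendix A]{SR}. Inclusion--exclusion extends this to the sets $\cn\mathcal B\cap\Zd$ for all rational boxes $\mathcal B$. For non-negative functions, approximation from inside and outside extends it to all bounded sets $\mathcal B$ with null boundary. Using countably many functions, we find that for almost every $y$ the law $\PP_y$ is stationary,
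\begin{equation}\label{eq:generic}
 \frac1{|D_n|}\sum_{v\in D_n}\delta_{(v/\cn,\,T_vy)}\to\mathrm{Leb}|_\CC\otimes\PP_y\qquad\text{weakly},
\end{equation}
and, for every integer $K\ge0$,
\begin{equation}\label{eq:ui}
 \frac1{|D_n|}\sum_{v\in D_n}|y_v|^{2\alpha}1_{\{|y_v|>K\}}\to\EE_y\bigl[|Y_0|^{2\alpha};|Y_0|>K\bigr]<\infty .
\end{equation}
We fix such a $y$.

\begin{proof}[Proof of Theorem~\ref{thm:pp}]
Let $f\ge0$ be bounded and Lipschitz on $\R^d\times\R$, with $f(t,x)=0$ for $|x|\le\eps$. It suffices to prove that $\EE e^{-N_nf}\to\EE e^{-Nf}$.

\emph{Step 1: truncation.} Replace $y_v$ by $\max(-K,\min(y_v,K))$. Since $\PP(|Z_0|>x)\le Cx^{-2\alpha}$ for all $x>0$, the probability that $N_nf$ changes is at most $C\eps^{-2\alpha}$ times the left side of \eqref{eq:ui}. Since $\sum_v|Q_v|^{2\alpha}=1$, the corresponding probability for $Nf$ is at most $\eps^{-2\alpha}$ times the right side. Both are small for large $K$, and \eqref{eq:generic} is preserved by the truncation. We may thus assume that $|y_v|\le K$ for all $v$.

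\emph{Step 2: factorization.} This step is a local dependence argument in the spirit of \cite{AGG,BP}. Let $l_n=\lceil\log^2|D_n|\rceil$, and put $\zeta_v=f(v/\cn,y_vZ_v^{(l_n)}/a_n)$ for $v\in D_n$ and $\zeta_v=0$ otherwise. By \eqref{eq:local},
\begin{equation}\label{eq:replace}
 \sum_{v\in D_n}\EE\bigl|\zeta_v-f(v/\cn,y_vZ_v/a_n)\bigr|\to0 .
\end{equation}
By Theorem~\ref{thm:garch},
\begin{equation}\label{eq:twopoint}
 \PP(\zeta_v>0)\le\frac C{|D_n|},\qquad\PP(\zeta_v>0,\ \zeta_w>0)\le\frac C{|D_n|}\bigl(e^{-c|v-w|}+|D_n|^{-c}\bigr).
\end{equation}
Let $\prec$ be the lexicographic order, fix $m$, and put
\[
 \pi_v=\EE\Bigl[(1-e^{-\zeta_v})\exp\Bigl(-\sum_{w\succ v,\,|w-v|\le m}\zeta_w\Bigr)\Bigr].
\]
There is $R_n=m+O(l_n)$ such that $(\zeta_w)_{|w-v|\le m}$ and $(\zeta_w)_{|w-v|>R_n}$ are independent. Put $L_v=\EE\exp(-\sum_{w\succeq v}\zeta_w)$ and $L_v'=\EE\exp(-\sum_{w\succ v}\zeta_w)$, so that
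\[
 L_v'-L_v=\EE\Bigl[(1-e^{-\zeta_v})\exp\Bigl(-\sum_{w\succ v}\zeta_w\Bigr)\Bigr].
\]
Remove the terms with $m<|w-v|\le R_n$, factorize by independence, and replace the distant factor by $L'_v$. This gives
\[
 |L_v-(1-\pi_v)L_v'|\le\sum_{m<|w-v|\le R_n}\PP(\zeta_v>0,\ \zeta_w>0)+\pi_v\sum_{|w-v|\le R_n}\PP(\zeta_w>0).
\]
We iterate along $D_n$ and use \eqref{eq:replace}, \eqref{eq:twopoint} and $\pi_v\le C/|D_n|$. The result is
\begin{equation}\label{eq:product}
 \limsup_{n\to\infty}\Bigl|\EE e^{-N_nf}-\exp\Bigl(-\sum_{v\in D_n}\pi_v\Bigr)\Bigr|\le Ce^{-cm}.
\end{equation}

\emph{Step 3: the limit of the sum.} For $m\le\infty$ and a field $z$, put
\[
 \phi_m(t,z)=\int_0^\infty\bigl(1-e^{-f(t,sz_0)}\bigr)\exp\Bigl(-\sum_{w\succ0,\,|w|\le m}f(t,sz_w)\Bigr)2\alpha s^{-2\alpha-1}\,\dd s .
\]
By \eqref{eq:replace}, we may compute $\sum_v\pi_v$ with $Z$ in place of $Z^{(l_n)}$. All but $o(|D_n|)$ points $v\in D_n$ have their $m$-neighborhood in $D_n$. For these points, regular variation gives
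\[
 |D_n|\,\pi_v=\EE\phi_m\bigl(v/\cn,(T_vy)\Theta\bigr)+o(1),
\]
where fields are multiplied coordinatewise. The error is uniform in $v$. Indeed, as functions of $(Z_{v+w}/a_n)_{|w|\le m}$, the integrands are uniformly bounded, uniformly Lipschitz, and zero when $|Z_v/a_n|\le\eps/K$.

The function $(t,y')\mapsto\EE\phi_m(t,y'\Theta)$ is bounded and continuous on $\R^d\times[-K,K]^{\Zd}$. Applying \eqref{eq:generic} in \eqref{eq:product} and then letting $m\to\infty$, we obtain
\[
 -\log\EE e^{-N_nf}\to\int_\CC\EE_y\phi_\infty(t,Y\Theta)\,\dd t .
\]

\emph{Step 4: identification.} For fixed $t$, the function $\bar\phi(z)=\EE_y\phi_\infty(t,Yz)$ is homogeneous of order $2\alpha$ and vanishes when $z_0=0$. Apply \eqref{eq:timechange} to $\bar\phi(z)/\sum_w|z_w|^{2\alpha}$ and sum over $v$. Using also the stationarity of $\PP_y$, we get
\[
 \EE\bar\phi(\Theta)=\sum_v\EE\bar\phi(T_vQ)=\EE_y\sum_v\phi_\infty\bigl(t,T_v(YQ)\bigr).
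\]
For each $s$, only finitely many of the numbers $f(t,sY_vQ_v)$ are non-zero, so the sum over $v$ telescopes. The last expression therefore equals
\[
 \int_0^\infty\EE_y\Bigl[1-\exp\Bigl(-\sum_vf(t,sY_vQ_v)\Bigr)\Bigr]2\alpha s^{-2\alpha-1}\,\dd s .
\]
Its integral over $t\in\CC$ is $-\log\EE e^{-Nf}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:max}]
Almost surely, $N$ has no points at height $\pm x$. The limits are therefore the probabilities that $N$ has no point above $x$ and, for $Y\equiv1$, no point of modulus above $x$. This gives the formulas for $\eta$ and $\theta$, and clearly $\theta>0$.

Choose $u$ with $\varphi_u>0$. Then $|Z_u|\ge\sqrt{\varphi_u}\,|\xi'||Z_0|$, where $\xi'=\xi_0$ if $Z_v=\sigma_v$ and $\xi'=\xi_u$ if $Z_v=\sigma_v\xi_v$. In both cases $\xi'$ is independent of $Z_0$ and almost surely non-zero. Hence $\Theta_u\ne0$ almost surely. Thus $Q$ has at least two non-zero coordinates, and $\theta<1$.
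\end{proof}

\appendix

\section{The Lyapunov exponent}

The identification of $\gamma$ with the slope of $\Lambda$ at zero is known for directed polymers, where it is obtained from concentration of measure \cite{CV}. We give a proof under our moment assumptions.

\begin{proof}[Proof of Proposition~\ref{prop:lyap}]
Consider variables $M=\pi_*+\sum_w\pi_w\xi_w^2$, where the finitely many weights are non-negative and sum to one. Then $\EE M=1$. For $K>0$, convexity gives
\[
 \EE(-\log M-K)_+\le\EE(-\log\xi_0^2-K)_+,
\]
and the right side tends to zero as $K\to\infty$. For $0<p\le1$ and real $x$,
\[
 e^{px}\le1+px+p^2(e^x+K^2)+p(-x-K)_+ .
\]
Taking $x=\log M$, we find $\eps_p\to0$ as $p\to0$, not depending on the weights, such that
\begin{equation}\label{eq:onelayer}
 \EE\exp\bigl(p(\log M-\EE\log M)\bigr)\le e^{p\eps_p}.
\end{equation}

The variable $W_n$ depends on the noise at the levels $-1,\dots,-n$. Keeping a single path shows that $\EE\log W_n\ge-Cn$. Each path uses at most one site of each level. So, given the other levels, $W_n$ is a constant multiple of a variable $M$ built from level $-j$. Let $\EE^{(j)}$ integrate out that level, and let $\mathcal F_j$ be generated by the levels $-1,\dots,-j$. The martingale differences of $\log W_n$ are
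\[
 \Delta_j=\EE\bigl[\log W_n-\EE^{(j)}\log W_n\bigm|\mathcal F_j\bigr].
\]
By \eqref{eq:onelayer} and Jensen's inequality, $\EE[e^{p\Delta_j}\mid\mathcal F_{j-1}]\le e^{p\eps_p}$. Hence
\[
 p\,\EE\log W_n\le\log\EE W_n^p\le p\,\EE\log W_n+np\eps_p,
\]
and so $n^{-1}\EE\log W_n\to\gamma$, with $\gamma$ finite. Moreover, for each $p\in(0,1]$,
\[
 \EE\Bigl(\frac{\log W_n}n-\frac{\Lambda(p)}p\Bigr)_+\le\frac1{np}\log\bigl(1+e^{-n\Lambda(p)}\EE W_n^p\bigr)\to0 .
\]
These two limits give the convergence in $L^1$.

If $\gamma>0$, then $W_n\to\infty$ in probability, while every non-negative solution satisfies $\sigma_0^2\ge\omega W_n$. If $\bar m=\sum_u(\varphi_u+\psi_u)<1$, then $\EE W_n\le\sum_{j\ge n/L-1}\bar m^j$, so $\gamma\le\Lambda(1)<0$.

Finally, let $\gamma<0$. Then $\Lambda$ is negative near zero, and by convexity it is continuous in the interior of its domain. It suffices to find an interior point at which $\Lambda$ is positive. By \eqref{eq:upper},
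\[
 e^{\ell(v)\Lambda(p)}\ge\EE G(v)^p\qquad\text{when }\ell(v)\ge1 .
\]
In case (a), take $v=u$ and $p$ slightly smaller than $q$.

In case (b), choose $s$ with $\PP(\xi_0^2\ge s)>0$ and $\sum_u(\varphi_us+\psi_u)>1$. When all squared noise variables equal $s$, the total weight of the paths with $j$ steps grows exponentially in $j$, whereas the number of their endpoints grows polynomially. By monotonicity, $\PP(G(v)>1)>0$ for some $v$. Hence $\EE G(v)^p>1$ for large $p$.
\end{proof}

\end{document}
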